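# Complemented subspaces need not inherit separable complementation or the Plichko property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct, in ZFC, a Banach space with the 1-separable complementation property that has a 1-complemented subspace without the separable complementation property. We also construct, for every ε > 0, a space with a 1-norming Markushevich basis that has a (1+ε)-complemented subspace with no projectional skeleton. This solves the complemented subspace problem for Plichko spaces in the negative. Both examples have density ℵ₁ and come from a realization theorem for algebras of operators. We also find a subspace of ℓ₁(ω₁) without the separable complementation property, and answer all seven numbered problems in *Trimming the Johnson bonsai* by Cabello Sánchez, Castillo and Moreno.

## 1. Introduction

Scalars are real, and operators are bounded and linear.

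A Banach space $X$ has the *separable complementation property* (SCP) if every separable subspace lies in the range of a projection with separable range. It has the *1-SCP* if these projections can be chosen contractive. It has the *separable extension property* (SEP) if every separable subspace is fixed pointwise by an operator $X\to X$ with separable range.

A *(1-)norming Markushevich basis* is a biorthogonal system whose vectors are linearly dense and whose functionals span a (1-)norming subspace. The space $X$ is *(1-)Plichko* if it has a linearly dense subset such that the functionals with countable support on that subset form a (1-)norming subspace.

A *projectional skeleton* is a family $(R_s)$ of projections with separable ranges covering $X$, indexed by a directed poset, such that:

- $R_sR_t=R_tR_s=R_s$ for $s\le t$;
- every increasing sequence $(s_n)$ has a supremum $s$, and $R_sX=\overline{\bigcup_n R_{s_n}X}$.

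One has (see [K2])

$$\text{norming Markushevich basis}\Rightarrow\text{Plichko}\Rightarrow\text{projectional skeleton}\Rightarrow\text{SCP}\Rightarrow\text{SEP}.$$

The SEP obviously passes to complemented subspaces. We show that none of the other four properties does.

### Previous results

Figiel, Johnson and Pełczyński [FJP] proved that complemented subspaces of weakly sequentially complete Banach lattices have the SCP. They also found a closed subspace of $\ell_1^{**}$ without the SCP. They asked whether the SCP passes to complemented subspaces [FJP, Problem 6.4]. Kubiś [K1, §7] had asked whether a 1-complemented subspace of a space of density $\aleph_1$ with the 1-SCP must have the SCP.

Responding to a question of Kalenda [Ka], Kubiś [K1] showed that a closed subspace of a Plichko space need not be Plichko. He also proved that, in density $\aleph_1$, every 1-complemented subspace of a 1-Plichko space is 1-Plichko [K1, Theorem 6.3]. The general complemented case remained open. Hájek and Russo call it the most important particular case of the heredity problem for Plichko spaces [HR, Problem 6.9]. They pose the same problem for norming Markushevich bases [HR, Problem 6.12].

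Cabello Sánchez, Castillo and Moreno [CCM] proved that the kernel of a quotient map $\ell_p(\Gamma)\to X$, $0<p\le1$, is complemented in a space with the SCP when $X$ has the SCP and density $\aleph_1$. They posed seven problems, the first two of which are due to Plichko and Yost.

### New results

**Theorem A.** *There is a Banach space of density $\aleph_1$ with the 1-SCP that has a 1-complemented subspace without the SCP. In particular, the SEP does not imply the SCP.*

This answers [FJP, Problem 6.4], Kubiś's question above, and [CCM, Problem 7].

**Theorem B.** *For every $\varepsilon>0$ there is a Banach space of density $\aleph_1$ with a 1-norming Markushevich basis that has a $(1+\varepsilon)$-complemented subspace with no projectional skeleton.*

This answers [HR, Problems 6.9 and 6.12]. By Kubiś's theorem one cannot take $\varepsilon=0$. The case of 1-complemented subspaces in densities above $\aleph_1$ is not settled here.

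**Theorem C.** *The kernel of every surjective operator $\ell_1(\Gamma)\to\ell_\infty$ fails the SEP. Moreover, $\ell_1(\omega_1)$ has a closed subspace that fails the SEP.*

This answers the problems of Plichko and Yost [CCM, Problems 1 and 2]. The remaining problems have positive answers.

**Theorem D.**

1. *A Banach space has the SEP if and only if it is complemented in a space with the SCP.*
2. *Let $0<p\le1$ and let $Q:\ell_p(\Gamma)\to X$ be a surjective operator onto a $p$-Banach space. If $X$ has the SCP, then so does $\ker Q$. The same holds for the SEP.*
3. *A closed subspace of $\ell_1(I)$ with an unconditional decomposition into separable subspaces is isomorphic to an $\ell_1$-sum of separable subspaces.*

Part 1 answers Problem 6 of [CCM], and part 2 answers Problems 4 and 5. Part 3 answers Problem 3. Indeed, the Schauder decompositions defined there have uniformly bounded projections onto all finite sets of coordinates, so they are unconditional.

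### Method

For Theorems A and B we first solve an easier problem, in which operators must preserve countably many given subspaces. Section 2 then removes this constraint by building the subspaces into a James-type norm.

Distinguished submodules are a classical tool in realization theorems for rings [C]. Controlling operators through James-type spaces over incomparable sequence spaces goes back to Read [Re]; see also [LS]. The construction below is self-contained.

We use the following observation twice. Every set of cardinality $\aleph_1$ has a countable *separating family* $\mathcal D$ of subsets: for disjoint finite sets $F,F'$, some $D\in\mathcal D$ contains $F$ and misses $F'$. To obtain one, embed the set in the Cantor set and take the traces of the clopen sets.

## 2. A realization theorem

**Theorem 2.1.** *Let $V$ be a weakly sequentially complete Banach space, for example $\ell_1(\Gamma)$. Let $\mathcal U$ be a countable family of closed subspaces of $V$, and put*
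$$\mathcal A=\{S\in\mathcal L(V): SU\subset U\text{ for all }U\in\mathcal U\}.$$
*There is a Banach space $J=J(V,\mathcal U)$ of null sequences in $V$ with the following properties.*

**(J1)** *The coordinate maps $J\to V$ and the coordinate embeddings $V\to J$ are bounded. The truncations $\pi_nx=(x_1,\dots,x_n,0,\dots)$ are contractive and converge strongly to the identity.*

**(J2)** *For $S\in\mathcal A$, the formula $\widehat Sx=(Sx_k)_k$ defines an operator on $J$ with $\|\widehat S\|\le\|S\|$.*

**(J3)** *There is an algebra homomorphism $\Phi:\mathcal L(J)\to\mathcal A$ with $\|\Phi\|\le\sqrt2$ and $\Phi(\widehat S)=S$.*

**(J4)** *For a closed subspace $F\subset V$, put $J[F]=\{x\in J:x_k\in F\text{ for all }k\}$. If $TJ\subset J[F]$, then $\Phi(T)V\subset F$. If $T$ fixes $J[F]$ pointwise, then $\Phi(T)$ fixes $F$ pointwise.*

By (J1), the finitely supported $F$-valued sequences are dense in $J[F]$. So $J[F]$ is separable when $F$ is, and $J$ has density $\aleph_1$ when $V$ does. Also, every separable subspace of $J$ lies in some $J[F]$ with $F$ separable.

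*Proof.* **Step 1: the norm.** List $\mathcal U\cup\{\{0\}\}$ as $U_1,U_2,\dots$, with $U_1=\{0\}$ and every member repeated infinitely often. Let $d_r(v)=\operatorname{dist}(v,U_r)$. Put
$$m_1=1,\qquad m_{r+1}=2^r(r+1)!\,m_r,\qquad \theta_r=r!/m_r.$$
Then $\theta_{r+1}=2^{-r}/m_r$, so $\sum_{l>r}\theta_l\le1/m_r$. Hence $\sum_r\theta_r\le2$ and
$$\sum_{l\ne r}\theta_l\min(m_l,m_r)\le1+\sum_{l<r}l!=o(r!).\tag{2.1}$$

For any sequence $x=(x_k)$ in $V$, define
$$\nu_r(x)^2=\sup_{k_0\le k_1\le\dots\le k_{m_r}}\ \sum_{i=1}^{m_r}d_r(x_{k_i}-x_{k_{i-1}})^2,\qquad N(x)^2=\sum_r\theta_r\nu_r(x)^2.$$
Let $J$ consist of the norm-null sequences with $N(x)<\infty$, with norm $N$.

For $x\in J$ we have $\sup_k\|x_k\|\le\nu_1(x)\le N(x)$. Each $d_r$ is weakly lower semicontinuous. By Fatou's lemma, $N$ is therefore sequentially lower semicontinuous for coordinatewise weak convergence. These two facts show that $J$ is complete. Property (J2) holds because $d_r(Sv)\le\|S\|d_r(v)$ for $S\in\mathcal A$.

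A sequence whose only nonzero term is $v$ has norm at most $2\|v\|$. For $x\in J$ we have $\nu_r(\pi_nx)\le\nu_r(x)$: replace all indices $k_i>n$ by one index and let it tend to infinity. Consequently
$$\nu_r(x-\pi_nx)\le\min\Big\{2\nu_r(x),\ 2\sqrt{m_r}\sup_{k>n}\|x_k\|\Big\}.$$
Dominated convergence gives $\pi_nx\to x$. This proves (J1).

We also note that
$$N(y)<\infty\quad\Longrightarrow\quad(y_k)\text{ converges in norm}.\tag{2.2}$$
Otherwise there are $c>0$ and $k_0<k_1<\cdots$ with $\|y_{k_i}-y_{k_{i-1}}\|\ge c$ for all $i$. Then $N(y)^2\ge c^2r!$ for each of the infinitely many $r$ with $U_r=\{0\}$.

**Step 2: weak convergence.** Suppose $x^1,\dots,x^n\in J$ have disjoint supports. At most two of them contribute to any one increment of their sum. Hence
$$\Big\|\sum_lx^l\Big\|^2\le2\sum_l\|x^l\|^2.$$
It follows that $\|\varphi-\varphi\pi_n\|\to0$ for every $\varphi\in J^*$. Otherwise (J1) would give a bounded, disjointly supported sequence $(x^l)$ with $\inf_l\varphi(x^l)>0$, contradicting this estimate.

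Therefore a bounded sequence in $J$ is weakly Cauchy, or weakly null, as soon as it is so in each coordinate.

**Step 3: the homomorphism.** Let $(x^n)$ be weakly Cauchy in $J$. For each $k$, the sequence $(x^n_k)_n$ has a weak limit $y_k\in V$, and $N(y)<\infty$. By (2.2) we may define
$$L\big((x^n)\big)=\lim_ky_k.$$
The map $L$ is linear and $\|L((x^n))\|\le\sup_n\|x^n\|$.

The kernel of $L$ consists exactly of the weakly convergent sequences. Indeed, if $\lim_k y_k=0$, then $y\in J$, and $x^n\to y$ weakly by Step 2. The converse is clear.

Let $\mathbf1_n$ be the indicator sequence of $\{1,\dots,n\}$. For $v\in V$ we have $\|\mathbf1_nv\|\le\sqrt2\|v\|$. So $(\mathbf1_nv)_n$ is weakly Cauchy, and $L$ sends it to $v$.

Thus $L$ identifies $V$ with the vector space of weakly Cauchy sequences in $J$ modulo the weakly convergent ones. Every $T\in\mathcal L(J)$ acts termwise on this quotient. This gives an algebra homomorphism $\Phi:\mathcal L(J)\to\mathcal L(V)$, namely
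$$\Phi(T)v=L\big((T(\mathbf1_nv))_n\big).$$
This formula yields $\|\Phi\|\le\sqrt2$, the identity $\Phi(\widehat S)=S$, and (J4).

**Step 4: $\Phi(T)$ belongs to $\mathcal A$.** Let $U\in\mathcal U$, let $v\in U$ with $\|v\|\le1$, and put $w=\Phi(T)v$. By Step 3, the sequence $T(\mathbf1_nv)-\mathbf1_nw$ converges weakly to some $z\in J$.

By Mazur's theorem there are integers $a_1\le b_1<a_2\le b_2<\cdots$ and scalar sequences $u_i\in\operatorname{conv}\{\mathbf1_n:a_i\le n\le b_i\}$ such that
$$\|T(u_iv)-u_iw-z\|\le2^{-i}.$$
Fix $r$ with $U_r=U$, and put $g=\sum_{i=1}^{2m_r}(-1)^iu_i$. The copies of $z$ cancel, so
$$\|T(gv)-gw\|\le1.$$

At the points $a_1,\dots,a_{2m_r+1}$, the sequence $g$ takes the values $0,1,0,1,\dots,0$. Hence
$$\|gw\|^2\ge\theta_rm_r\,d_r(w)^2=r!\operatorname{dist}(w,U)^2.$$

On the other hand, $0\le u_1\le u_2\le\dots\le1$, so $0\le g\le1$. The total variation of $g$ is at most $2m_r$. Thus $\nu_l(gv)^2\le\min(m_l,2m_r)$ for every $l$. Moreover $\nu_r(gv)=0$, since $v\in U_r$. By (2.1), $\|gv\|^2=o(r!)$. Therefore
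$$\sqrt{r!}\,\operatorname{dist}(w,U)\le1+\|T\|\,o(\sqrt{r!}).$$
Letting $r\to\infty$ through the indices with $U_r=U$ gives $w\in U$. ∎

## 3. A dilation

The ambient spaces in Theorems A and B come from a variant of Pełczyński's construction for the bounded approximation property [P].

Let $\Sigma$ be a lattice, and let $(T_s)_{s\in\Sigma}$ be operators on a Banach space $X$ with $\|T_s\|\le C$. Assume that for every $x$ in a dense subset of $X$ there is $s\in\Sigma$ such that
$$T_sx=x\qquad\text{and}\qquad T_{s\wedge u}x=T_ux\quad\text{for all }u\in\Sigma.\tag{3.1}$$
Let $Z\subset\ell_\infty(\Sigma,X)$ be the closed linear span of the functions
$$f_{s,x}(u)=T_{s\wedge u}x\qquad(s\in\Sigma,\ x\in X).$$
For $f\in Z$, put $(\Pi_sf)(u)=f(s\wedge u)$.

**Lemma 3.1.** *The $\Pi_s$ are commuting contractive projections on $Z$ that converge strongly to the identity along $\Sigma$. The map $\iota x=(T_ux)_u$ embeds $X$ in $Z$, with $\|x\|\le\|\iota x\|\le C\|x\|$, and $\iota X$ is $C$-complemented.*

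*Proof.* The first assertion follows from $\Pi_sf_{t,x}=f_{s\wedge t,x}$.

Each generator is eventually constant along $\Sigma$. So $\Lambda f=\lim_uf(u)$ defines a contraction $Z\to X$. For $x,s$ as in (3.1), we have $\iota x=f_{s,x}\in Z$ and $\Lambda\iota x=x$. By density, $\iota X\subset Z$ and $\Lambda\iota=\mathrm{Id}$. The required projection is $\iota\Lambda$. ∎

## 4. Proof of Theorem A

We build a space of functions on $\omega_1$ rays. The rays are linked so that continuous cutoff functions act on the space, but no nontrivial idempotent multiplier does.

### 4.1. The function space

For $0<\delta<\omega_1$, choose ordinals $\delta_n<\delta$ $(n\ge1)$ as follows. If $\delta$ is a successor, let every $\delta_n$ be its predecessor. If $\delta$ is a limit, let $\delta_n$ increase to $\delta$. Then
$$\beta<\delta\quad\Longrightarrow\quad\delta_n\ge\beta\text{ for all large }n.\tag{4.1}$$
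In particular, if $\gamma\ne\delta$, then $\gamma_n\ne\delta_n$ for all large $n$.

Put $b_n(t)=\max(0,1-3|t-n|)$ for $n\ge0$ and $t\ge0$. Fix a continuous $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1/3]$ and $0$ on $[2/3,\infty)$. Let $\mathcal C$ be a countable, uniformly dense subset of $C_c(0,\infty)$ that contains $b_1,b_2,\dots$ and is closed under multiplication by $\chi$. Its members are given the value $0$ at $0$.

Let $\Omega=\omega_1\times[0,\infty)$. For a function $h$ on $[0,\infty)$, let $h^\alpha$ be its copy on the ray $\{\alpha\}\times[0,\infty)$, extended by zero to $\Omega$. Define, by pointwise sums,
$$g_0=b_0^{\,0},\qquad g_\delta=b_0^{\,\delta}+\sum_{n\ge1}b_n^{\,\delta_n}\quad(0<\delta<\omega_1).$$
For $\beta\le\omega_1$, let $E_\beta$ be the rational linear span of
$$\{g_\alpha,\ h^\alpha:\ \alpha<\beta,\ h\in\mathcal C\}.$$
Let $Y$ be the closure of $E_{\omega_1}$ in $\ell_\infty(\Omega)$. It is nonseparable, since $g_\delta(\alpha,0)$ equals $1$ if $\alpha=\delta$ and $0$ otherwise.

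Every $f\in Y$ is continuous on each ray and satisfies
$$f(\delta,0)=\lim_nf(\delta_n,n)\qquad(0<\delta<\omega_1).\tag{4.2}$$
It suffices to check this on the generators. For $h^\alpha$ and $g_0$, both sides vanish. For $g_\gamma$ with $\gamma>0$, the value $g_\gamma(\delta_n,n)$ is $1$ if $\gamma_n=\delta_n$ and $0$ otherwise, so (4.1) applies.

Fix a countable separating family $\mathcal D$ on $\omega_1$. For $D\in\mathcal D$ and rational $q\ge0$, put
$$Y_{D,q}=\{f\in Y:f(\alpha,q)=0\text{ for all }\alpha\in D\}.$$

**Lemma 4.1.** *A projection $S$ on $Y$ that leaves every $Y_{D,q}$ invariant is either $0$ or the identity.*

*Proof.* Fix $\alpha$ and a rational $q\ge0$, and let $H$ be the kernel of evaluation at $(\alpha,q)$. The real linear span of $E_{\omega_1}$ is dense in $Y$, so it meets $H$ in a dense subspace of $H$. For $f$ in this intersection, $f(\cdot,q)$ has finite support not containing $\alpha$. Thus $f\in Y_{D,q}$ for some $D\ni\alpha$. Hence
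$$H=\overline{\bigcup_{D\ni\alpha}Y_{D,q}},$$
and $H$ is $S$-invariant.

Evaluation at any point of $\Omega$ is nonzero on $Y$. Since $S^2=S$, it follows that
$$(Sf)(\alpha,q)=\lambda(\alpha,q)f(\alpha,q)\quad(f\in Y),\qquad\text{with }\lambda(\alpha,q)\in\{0,1\}.$$

Given a real $t\ge0$, choose $f\in Y$ with $f(\alpha,t)\ne0$. The ratio $Sf/f$ is continuous near $t$ on the ray $\alpha$. So $\lambda(\alpha,\cdot)$ is constant on the rationals in a neighbourhood of $t$. As $[0,\infty)$ is connected, $\lambda(\alpha,\cdot)$ is a constant $\lambda_\alpha$. By continuity, $Sf=\lambda_\alpha f$ on the whole ray, for every $f\in Y$.

Applying (4.2) to $Sg_\delta$ gives $\lambda_\delta=\lim_n\lambda_{\delta_n}$. By transfinite induction, $\lambda_\delta=\lambda_0$ for all $\delta$. ∎

### 4.2. The cutoffs

For $\beta<\omega_1$, let $M_\beta$ be multiplication by the function that equals $1$ on the rays below $\beta$, equals $\chi$ on the ray $\beta$, and vanishes on the later rays.

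We have $M_\beta g_\delta=g_\delta$ for $\delta\le\beta$. For $\delta>\beta$,
$$M_\beta g_\delta=\sum_{n:\ \delta_n<\beta}b_n^{\,\delta_n},$$
which is a finite sum by (4.1). Therefore $M_\beta$ maps $E_{\omega_1}$ into $E_{\beta+1}$ and fixes $E_\beta$ pointwise. It is a contraction on $Y$ and preserves each $Y_{D,q}$. Also, $M_\alpha M_\beta=M_\alpha$ for $\alpha<\beta$.

Put $\Gamma_\beta=E_\beta\cap B_Y$, which is countable for $\beta<\omega_1$. Let $V=\ell_1(\Gamma_{\omega_1})$, and let $Q:V\to Y$ be the quotient map $Qe_f=f$. Define contractions $S_\beta$ on $V$ by
$$S_\beta e_f=e_{M_\beta f}.$$
Then $QS_\beta=M_\beta Q$, and $S_\alpha S_\beta=S_\alpha$ for $\alpha<\beta$. The operator $S_\beta$ fixes $\ell_1(\Gamma_\beta)$ pointwise and has range in $\ell_1(\Gamma_{\beta+1})$.

Let $\mathcal U$ consist of $\ker Q$ and all the spaces $Q^{-1}(Y_{D,q})$. Each $S_\beta$ belongs to the corresponding algebra $\mathcal A$. Put
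$$X=J(V,\mathcal U),\qquad T_\beta=\widehat{S_\beta}.$$

### 4.3. The space $X$ fails the SCP

Choose $v\in V$ with $Qv\ne0$. Suppose that $P$ is a projection on $X$ whose range is separable and contains the separable space $J[\mathbb Rv]$.

By (J3) and (J4), $\Phi(P)\in\mathcal A$ is a projection with separable range that fixes $v$. It preserves $\ker Q$, so it induces a projection $S$ on $Y$. This projection has separable range, fixes $Qv$, and preserves every $Y_{D,q}$.

By Lemma 4.1, $S$ is the identity. This is impossible, since $Y$ is nonseparable.

### 4.4. The ambient space

Every $x\in X$ is fixed by $T_\beta$ for all sufficiently large $\beta$. So Lemma 3.1 applies with $\Sigma=\omega_1$ and $C=1$. It embeds $X$ isometrically as a 1-complemented subspace of a space $Z$ of density $\aleph_1$.

The space $\Pi_\alpha Z$ is the closed span of the $f_{\beta,x}$ with $\beta\le\alpha$. For these,
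$$f_{\beta,x}=f_{\beta,\,T_{\alpha+1}x}.$$
Since $T_{\alpha+1}$ has separable range, $\Pi_\alpha Z$ is separable. The spaces $\Pi_\alpha Z$ form an increasing $\omega_1$-chain of closed subspaces with dense union. Hence every separable subspace of $Z$ lies in one of them, and $Z$ has the 1-SCP. ∎

## 5. Proof of Theorem B

Fix $\varepsilon>0$. We first construct a sequence of projections on $\ell_1$ that cannot be replaced by a bounded commuting sequence preserving certain subspaces. We then place copies of this configuration along the branches of a tree.

### 5.1. A dyadic obstruction

A *dyadic interval* will mean a set $I=[m2^l,(m+1)2^l)\cap\mathbb N$ with integers $m,l\ge1$. Its left and right halves are $I^-$ and $I^+$.

Let $W$ be the $\ell_1$-space with unit vectors $w_k$ $(k\ge1)$ and $z_I$ ($I$ dyadic). Denote the coordinate functionals by $w_k^*$ and $z_I^*$. Put
$$G_k=\operatorname{span}\big(\{w_k\}\cup\{z_I:\min I=k\}\big),\qquad W_k=G_1\oplus\dots\oplus G_k.$$
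These spaces are finite-dimensional.

For $i<j$ there is at most one dyadic $I$ with $i\in I^-$ and $j\in I^+$. Put $z_{ij}=z_I$ if there is one, and $z_{ij}=0$ otherwise. Define a projection $p_i$ of $W$ onto $W_i$, of norm at most $1+\varepsilon$, by
$$p_iw_j=\begin{cases}w_j,&j\le i,\\ w_i+\varepsilon z_{ij},&j>i,\end{cases}\qquad\quad p_iz_I=\begin{cases}z_I,&\min I\le i,\\0,&\min I>i.\end{cases}$$

Consider the functionals
$$\eta_k=\sum_{j>k}w_j^*\quad(k\ge0),\qquad\eta_I=\eta_{\max I},\qquad\zeta_I=\varepsilon^{-1}z_I^*+\sum_{j\in I^+}w_j^*.$$
We have $\eta_kp_i=\eta_k$ for $k<i$, and $\eta_kp_i=0$ for $k\ge i$. Also,
$$\zeta_I(p_iw_j)=1_{I^+}(\min(i,j))+1_{I^-}(i)\,1_{I^+}(j).$$
Together with the values on the vectors $z_{I'}$, this gives
$$\zeta_Ip_i=\begin{cases}0,&i<\min I,\\ \zeta_I+\eta_I,&i\in I^+,\\ \zeta_I,&i\in I^-\text{ or }i>\max I.\end{cases}$$
Thus every $p_i$ preserves each member of the countable family
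$$\mathcal H=\{\ker\eta_k:k\ge0\}\cup\{\ker\zeta_I\cap\ker\eta_I:I\text{ dyadic}\}.$$

**Lemma 5.1.** *Let $r_i$ $(i\ge1)$ be commuting projections of $W$ onto $W_i$ that preserve every member of $\mathcal H$. Then $\sup_i\|r_i\|=\infty$.*

*Proof.* The functional $\eta_kr_i$ is a multiple of $\eta_k$. If $k<i$, evaluation at $w_i$ shows that it equals $\eta_k$. If $k\ge i$, it is zero, because $\eta_k$ vanishes on $W_i$. Since $w_k^*=\eta_{k-1}-\eta_k$, we obtain
$$w_k^*r_i=w_k^*p_i\qquad(k,i\ge1).\tag{5.1}$$

For $i\in I$, the functional $\zeta_Ir_i$ is a linear combination of $\zeta_I$ and $\eta_I$. Evaluation at $z_I\in W_i$ shows that
$$\zeta_Ir_i=\zeta_I+c_{I,i}\,\eta_I$$
for some scalar $c_{I,i}$. If $i<j$ both lie in $I$, then $r_i=r_jr_i=r_ir_j$ and $\eta_Ir_j=0$. Hence
$$\zeta_Ir_i=(\zeta_I+c_{I,i}\eta_I)r_j=\zeta_Ir_j.$$
So $c_{I,i}=c_I$ does not depend on $i\in I$.

Let $B=[2^n,2^{n+1})\cap\mathbb N$ and $w=w_{2^{n+1}}$. For $i\in I\subset B$ we have $\zeta_I(r_iw)=c_I$. By (5.1), this says that
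$$z_I^*(r_iw)=\varepsilon\big(c_I-1_{I^+}(i)\big).$$
The dyadic intervals of each of the lengths $2,4,\dots,2^n$ partition $B$. Therefore
$$\sum_{i\in B}\|r_iw\|\ \ge\ \varepsilon\sum_{I\subset B}\frac{|I|}2\big(|c_I|+|c_I-1|\big)\ \ge\ \varepsilon n2^{n-1}.$$
Thus $\max_{i\in B}\|r_i\|\ge\varepsilon n/2$. ∎

### 5.2. The tree

Let $\mathbb T$ be the set of nonempty, finite, strictly increasing sequences of countable ordinals. A *subtree* is a possibly empty subset closed under taking nonempty initial segments. A *branch* is an infinite sequence $a=(a_1<a_2<\cdots)$ in $\omega_1$. Put
$$V=\Big(\bigoplus_{t\in\mathbb T}G_{|t|}\Big)_{\ell_1}\cong\ell_1(\omega_1).$$
For a subtree $s$, let $V_s$ be the closed span of the summands indexed by $s$.

Each branch $a$ gives an isometric embedding $\tau_a:W\to V$, which sends $G_k$ to the summand indexed by $(a_1,\dots,a_k)$. Let $\sigma:V\to W$ be the contraction that is the inclusion $G_{|t|}\subset W$ on each summand. Then $\sigma\tau_a=\mathrm{Id}$.

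Let $k(a,s)\in\{0,1,\dots,\infty\}$ be the number of initial segments of $a$ that lie in $s$. Put $p_0=0$ and $p_\infty=\mathrm{Id}$. Define $P_s$ on $V$ by
$$P_s\tau_a=\tau_a\,p_{k(a,s)}\qquad\text{for every branch }a.\tag{5.2}$$
This is consistent. Indeed, for $g\in G_l$, the right side applied to $g$ equals $\tau_ap_{\min(l,k(a,s))}g$, which depends only on $a_1,\dots,a_l$.

Since $V$ is an $\ell_1$-sum, $P_s$ is a projection onto $V_s$ of norm at most $1+\varepsilon$. For subtrees $s,u$, formula (5.2) also gives
$$P_uV_s\subset V_s,\qquad P_uv=P_{s\cap u}v\quad(v\in V_s).\tag{5.3}$$

Fix a countable separating family $\mathcal D$ on $\mathbb T$, and let $s(D)$ be the largest subtree contained in $D$. Let $\mathcal U$ consist of the spaces
$$V_{s(D)}\quad(D\in\mathcal D),\qquad\widetilde H=\overline{\operatorname{span}}\bigcup_a\tau_aH\quad(H\in\mathcal H).$$
By (5.2) and (5.3), every $P_s$ belongs to the corresponding algebra $\mathcal A$.

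**Lemma 5.2.** *Let $S\in\mathcal A$ and let $a$ be a branch. Then $S$ preserves $\tau_aW$, and $\tau_a^{-1}S\tau_a$ preserves every member of $\mathcal H$.*

*Proof.* Every finite subtree $s$ is the intersection of the subtrees $s(D)$ with $D\supset s$. So $S$ preserves $V_s$. In particular it preserves each $\tau_aW_k$, and hence $\tau_aW$. For $H\in\mathcal H$,
$$\tau_a^{-1}S\tau_aH=\sigma S\tau_aH\subset\sigma\widetilde H\subset H.\qquad∎$$

Put $X=J(V,\mathcal U)$.

### 5.3. The space $X$ has no projectional skeleton

Let $\mathbb T_\alpha$ be the subtree of sequences with all entries below $\alpha$, and put $X_\alpha=J[V_{\mathbb T_\alpha}]$. By (J1), $(X_\alpha)_{\alpha<\omega_1}$ is an increasing chain of separable subspaces with union $X$. It is continuous, meaning that $X_\delta=\overline{\bigcup_{\alpha<\delta}X_\alpha}$ for limit $\delta$.

Suppose that $(R_s)$ is a projectional skeleton on $X$. Every countable set of indices has an upper bound, so every separable subspace lies in some $R_sX$. Given an index $s$ and an ordinal $\alpha<\omega_1$, we can therefore choose $s\le s^1\le s^2\le\cdots$ and $\alpha<\alpha^1<\alpha^2<\cdots$ with
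$$X_{\alpha^n}\subset R_{s^n}X\subset X_{\alpha^{n+1}}.$$
The suprema $s'$ and $\alpha'$ of these sequences satisfy $R_{s'}X=X_{\alpha'}$.

By recursion we obtain increasing indices $s_\xi$ and strictly increasing ordinals $\alpha_\xi$, for $\xi<\omega_1$, with $R_{s_\xi}X=X_{\alpha_\xi}$. Uncountably many of these projections share a common norm bound. So there are a branch $a$ and uniformly bounded commuting projections $R^{(k)}$ of $X$ onto $X_{a_k}$.

By (J3) and (J4), the operators $\Phi(R^{(k)})\in\mathcal A$ are uniformly bounded commuting projections onto $V_{\mathbb T_{a_k}}$. Moreover,
$$\tau_aW\cap V_{\mathbb T_{a_{k+1}}}=\tau_aW_k.$$
By Lemma 5.2, the operators
$$r_k=\tau_a^{-1}\,\Phi(R^{(k+1)})\,\tau_a$$
are uniformly bounded commuting projections of $W$ onto $W_k$ that preserve every member of $\mathcal H$. This contradicts Lemma 5.1.

### 5.4. The ambient space

Let $\Sigma$ be the lattice of finite subtrees, and put $T_s=\widehat{P_s}$. By (5.3), condition (3.1) holds on the dense set $\bigcup_{s\in\Sigma}J[V_s]$. Lemma 3.1 gives a space $Z$ of density $\aleph_1$ containing a $(1+\varepsilon)$-complemented isomorphic copy of $X$. That copy has no projectional skeleton. It remains to find a 1-norming Markushevich basis of $Z$.

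The truncations $\pi_n$ commute with all $T_s$. So they act pointwise on $Z$, with $\pi_nf_{s,x}=f_{s,\pi_nx}$. The operators $\pi_n\Pi_s$ are commuting contractive projections that converge strongly to the identity.

These projections have finite rank. Indeed, $\pi_n\Pi_sf$ is determined by the finitely many values $\pi_nf(u)$ with $u\subset s$, and these lie in the finite-dimensional space $\pi_nJ[V_s]$.

The Boolean ring generated by the $\pi_n\Pi_s$ therefore consists of finite-rank projections. By induction on rank, each of its elements is a finite sum of atoms. Distinct atoms have product zero.

Choose a basis in the range of each atom, and compose its coordinate functionals with that atom. This gives a biorthogonal system whose vectors are linearly dense in $Z$. The span of its functionals contains $(\pi_n\Pi_s)^*Z^*$ for all $n$ and $s$. That span is 1-norming, because the projections are contractive and converge strongly to the identity. ∎

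**Remark.** Each $X_\alpha$ is the range of $\widehat{P_{\mathbb T_\alpha}}$. So $X$ is the union of a continuous chain of separable $(1+\varepsilon)$-complemented subspaces, but is not Plichko. This answers another question from [K1, §7]: the property called $CC_k$ there does not imply the Plichko property for any $k>1$.

## 6. Proof of Theorem C

We use a form of Lindenstrauss's lifting principle, as in [CCM, §3]:

> If $\mu$ is a probability measure and $q:E\to L_1(\mu)$ is a quotient map with kernel $H$, then every operator $A:H\to\ell_1(B)$ extends to $E$.

Indeed, $H^\perp\cong L_\infty(\mu)$ is injective, hence complemented in $E^*$. So the restriction map $E^*\to H^*$ has a bounded linear right inverse $e$. The extension is given by $\langle\widetilde Ax,c\rangle=(eA^*c)(x)$ for $c\in c_0(B)$.

Let $(A_\alpha)_{\alpha<\omega_1}$ be infinite subsets of $\mathbb N$ with pairwise finite intersections. Let $X$ be any closed subspace of $\ell_\infty$ containing $c_0$ and all $1_{A_\alpha}$. We show that the kernel $K$ of any surjective operator $Q:\ell_1(\Gamma)\to X$ fails the SEP. This proves both assertions, since the smallest such $X$ has density $\aleph_1$ and is therefore a quotient of $\ell_1(\omega_1)$.

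Suppose that $K$ has the SEP. Choose a separable closed subspace $M\subset\ell_1(\Gamma)$ with $QM=c_0$. Choose $T:K\to K$ with separable range that fixes $K\cap M$ pointwise. On $Q^{-1}(c_0)=K+M$, define
$$R(k+m)=Tk+m.$$
This is well defined, and it is bounded by the open mapping theorem. It satisfies $QR=Q$. Its range is separable, so it lies in $\ell_1(B)$ for some countable $B\subset\Gamma$.

Let $L=L_1(\{-1,1\}^{\omega_1})$, with coordinate functions $r_\alpha$, and let $\pi:X\to X/c_0$ be the quotient map. The vectors $\pi1_{A_\alpha}$ are isometrically equivalent to the unit basis of $c_0(\omega_1)$. By the Riemann–Lebesgue lemma,
$$\rho f=\sum_\alpha\Big(\int fr_\alpha\Big)\pi1_{A_\alpha}$$
defines an operator $\rho:L\to X/c_0$.

Take a quotient map $q:\ell_1(\Delta)\to L$ with kernel $H$. Lift $\rho q$ to an operator $u:\ell_1(\Delta)\to\ell_1(\Gamma)$ with $\pi Qu=\rho q$. Then $uH\subset Q^{-1}(c_0)$. By the principle above, $Ru|_H$ extends to an operator $w:\ell_1(\Delta)\to\ell_1(B)$.

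The operator $Q(u-w)$ vanishes on $H$. So it equals $\vartheta q$ for some operator $\vartheta:L\to X$. We obtain
$$(\rho-\pi\vartheta)q=\pi Qw,$$
and therefore $\rho-\pi\vartheta$ has separable range.

However, $\vartheta$ maps into $\ell_\infty$, so it is given by a sequence of $L_\infty$-functions. By Bessel's inequality, each of these is orthogonal to all but countably many $r_\alpha$. Hence $\vartheta r_\alpha=0$ for uncountably many $\alpha$. For these $\alpha$, the vectors $(\rho-\pi\vartheta)r_\alpha=\pi1_{A_\alpha}$ are at mutual distance $1$. This is a contradiction. ∎

## 7. Proof of Theorem D

### Part 1

A complemented subspace of a space with the SCP clearly has the SEP. For the converse we adapt a device of Johnson from the theory of the bounded approximation property.

Let $X$ have the SEP. Let $Z$ be the $\ell_1$-sum of $\aleph_1$ copies of each closed separable subspace of $X$. Every separable subspace of $X\oplus Z$ lies in some $E\oplus Z_0$, where $E\subset X$ is separable and $Z_0$ is a countable subsum.

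Choose $T$ with separable range that fixes $E$ pointwise. Choose a summand of $Z$ outside $Z_0$ that is a copy of $F=\overline{TX}$. Define
$$A:F\to X\oplus F,\quad Af=(f,f-Tf),\qquad\quad B:X\oplus F\to F,\quad B(x,f)=Tx+f.$$
Then $BA=\mathrm{Id}_F$. So $AB$ is a projection on $X\oplus F$ whose separable range contains $E\oplus0$. Extend it by the identity on $Z_0$ and by zero on the remaining summands. This shows that $X\oplus Z$ has the SCP. ∎

### Part 2

We may assume that $K=\ker Q$ is nonseparable. Let $E\subset K$ be separable, and choose a countable $A\subset\Gamma$ with $E\subset\ell_p(A)$.

We first find an isomorphism $K\oplus\ell_p\to K$ that sends $(e,0)$ to $e$ for every $e\in E$. For uncountably many $\gamma\notin A$, some $x\in K$ has $x(\gamma)=1$. So there are a bounded sequence $(x_n)$ in $K$ and distinct $\gamma_n\notin A$ with $x_n(\gamma_n)=1$.

Rosenthal's lemma [Ro] says that an infinite nonnegative matrix with uniformly bounded row sums has infinite principal submatrices whose off-diagonal row sums are uniformly as small as we wish. So we may assume that
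$$\sum_{m\ne n}|x_n(\gamma_m)|^p\le\tfrac12\qquad\text{for all }n.$$
Define $U:\ell_p\to K$ by $Ue_n=x_n$, and $\rho:K\to\ell_p$ by $\rho x=(x(\gamma_n))_n$. Then $\|\rho U-\mathrm{Id}\|^p\le1/2$, so $\rho U$ is invertible. Thus $K=\ker\rho\oplus U\ell_p$, with $U\ell_p\cong\ell_p$ and $E\subset\ker\rho$. Since $\ell_p\oplus\ell_p\cong\ell_p$, the required isomorphism exists.

Now suppose that $X$ has the SCP. Let $P$ be a projection onto a separable subspace $X_0\supset Q\ell_p(A)$. Choose $u:\ell_p\to\ell_p(\Gamma)$ such that $Qu$ maps onto $X_0$. Put
$$L=\ell_p(\Gamma)\oplus_p\ell_p,\qquad M=\ell_p(A)\oplus_p\ell_p,\qquad Q'(x,y)=Qx+Quy.$$
Then $Q'M=X_0$.

Define $v:L\to M$ on the unit vectors as follows. Fix those that lie in $M$. Send every other unit vector $e$ to a $Q'$-preimage of $PQ'e$ in $M$, with a uniform bound on the norms. Then $v$ is a projection and $Q'v=PQ'$. So $v$ restricts to a projection on $\ker Q'$ whose separable range contains $E\oplus0$.

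The map $(x,y)\mapsto(x+uy,y)$ is an isomorphism of $\ker Q'$ onto $K\oplus\ell_p$ that fixes $E\oplus0$. Transporting $v$ through the two isomorphisms proves that $K$ has the SCP.

If $X$ has only the SEP, let $P$ be an operator with separable range that fixes $Q\ell_p(A)$ pointwise, and put $X_0=\overline{PX}$. Repeat the construction, but fix only the unit vectors of $\ell_p(A)$ and lift $PQ'e$ for all others. Again $Q'v=PQ'$, and we obtain an operator on $K$ with separable range that fixes $E$ pointwise. ∎

### Part 3

Let $X\subset\ell_1(I)$ be the closed span of separable subspaces $(X_\alpha)_{\alpha\in\Gamma}$, where changes of signs in finite sums have norm at most $C$. For $G\subset\Gamma$, let $X_G$ be the linear span of the $X_\alpha$ with $\alpha\in G$. Call vectors *disjoint* if they lie in spaces $X_F$ for pairwise disjoint finite sets $F$.

Call a pair $(G,H)$, with $G\subset\Gamma$ and $H\subset I$, *good* if
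$$\Big\|\sum_kx_k\Big\|\le C\,\mathbb E\Big\|1_H\sum_k\pm x_k\Big\|$$
for every finite disjoint family in $X_G$. The expectation is over independent signs. The pair $(\Gamma,I)$ is good.

Below, a *model* is an elementary submodel of a fixed, sufficiently large fragment of set theory that contains $I$, the decomposition, $G$ and $H$ as elements (see [K2, §3]).

**Claim.** *If $(G,H)$ is good and $M$ is a model, then $(G\setminus M,H\setminus M)$ is good.*

Take disjoint $x_1,\dots,x_m\in X_{G\setminus M}$ and a rational $\eta>0$. Choose finitely supported rational vectors $a_k$ on $I\cap M$ and $b_k$ on $I\setminus M$ with
$$\sum_k\|x_k-a_k-b_k\|<\eta.$$
Then $a_k\in M$.

A *copy* of this configuration consists of disjoint vectors $x_k'\in X_G$, finite index sets witnessing their disjointness, and vectors $b'_k$, subject to two conditions:

- $\sum_k\|x_k'-a_k-b_k'\|<\eta$;
- $(b_k')$ is obtained from $(b_k)$ by one injective relabelling of their finitely many coordinates that preserves both $H$ and $I\setminus H$.

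The second condition depends only on $H$ and a finite rational pattern. So being a copy is defined with parameters in $M$.

For every finite $F\subset M$, the original configuration is a copy whose index sets and $b$-supports avoid $F$. By elementarity there is such a copy in $M$, and its finitely many indices lie in $M$. Repeating this, we obtain $N$ copies $(x_k^l,b_k^l)_k$, $l\le N$, such that all the $x_k^l$ are disjoint. Moreover, the $b$-supports of different copies are disjoint from one another and from the supports of the $a_k$. Hence
$$\Big\|\sum_{k,l}x_k^l\Big\|\ge N\Big(\Big\|\sum_kx_k\Big\|-2\eta\Big)$$
and
$$\mathbb E\Big\|1_H\sum_{k,l}\pm x_k^l\Big\|\le\sqrt N\sum_k\|a_k\|+N\Big(\mathbb E\Big\|1_{H\setminus M}\sum_k\pm x_k\Big\|+2\eta\Big).$$
Apply the goodness of $(G,H)$ and divide by $N$. Letting $N\to\infty$ and then $\eta\to0$ proves the Claim.

We now show, by induction on $|G|$, that every good pair $(G,H)$ admits a partition of $G$ into countable sets $G_j$ and pairwise disjoint sets $H_j\subset H$ such that each $(G_j,H_j)$ is good. This is trivial for countable $G$.

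If $|G|=\kappa>\aleph_0$, cover $G$ by a continuous increasing chain $(M_\xi)_{0<\xi<\kappa}$ of models of size less than $\kappa$. Put $M_0=\emptyset$ and $D_\xi=M_{\xi+1}\setminus M_\xi$. If $\alpha\in G\cap M_{\xi+1}$, then the union of the supports of the vectors in $X_\alpha$ is a countable element of $M_{\xi+1}$, hence a subset of it. Together with the Claim, this shows that $(G\cap D_\xi,H\cap D_\xi)$ is good. Applying the induction hypothesis to each of these pairs completes the induction.

Apply this to $(\Gamma,I)$. For finitely many vectors $x_j\in X_{G_j}$,
$$\sum_j\|x_j\|\le C\sum_j\|1_{H_j}x_j\|\le C\sum_j\mathbb E\Big\|1_{H_j}\sum_k\pm x_k\Big\|\le C^2\Big\|\sum_kx_k\Big\|.$$
Thus $X$ is $C^2$-isomorphic to the $\ell_1$-sum of the separable spaces $\overline{X_{G_j}}$. ∎
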